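\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of a $1.7325$ Lower Bound for Online Makespan Minimization on Four Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janke recently showed that deterministic online makespan minimization on four identical machines admits no competitive ratio below $\tfrac{14350}{8283} \approx 1.73246$, improving on the long-standing bound of $\sqrt3$. That adversary has $25$ branches, each with its own offline schedules. We give a short proof of the slightly stronger bound $1.7325$. Our adversary has six branches, and their job sets are so similar that the same nine schedules serve for all of them. The proof is self-contained and can be checked by hand.
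\end{abstract}

\section{Introduction}

In online makespan minimization, an algorithm distributes a stream of jobs over $m$ identical machines without knowing the jobs still to come, and its largest machine load is compared with that of the best schedule in hindsight. The optimal deterministic competitive ratio is known for $m \le 3$~\cite{Graham1966,Faigle1989}. For $m = 4$ it is at most $\tfrac{26}{15} \approx 1.73333$~\cite{Chen1994}, and for twenty-five years the best lower bound was $\sqrt3 \approx 1.73205$~\cite{Rudin2001,Rudin2003}. Janke~\cite{Janke2026} raised it to $\tfrac{14350}{8283}$ with a \emph{branching} adversary, whose job sizes react to the decisions of the algorithm. The proof rests on a long case analysis. We show that a different branching rule removes most of this analysis and gives a slightly better bound.

\subsection{Related Work}

Graham's List Scheduling~\cite{Graham1966} has ratio $2 - \tfrac1m$. Faigle, Kern, and Tur\'an~\cite{Faigle1989} showed that this is optimal for $m \le 3$ and gave the lower bound $1 + \tfrac{1}{\sqrt2}$ for $m \ge 4$. For four machines, Chen, van Vliet, and Woeginger~\cite{Chen1994} placed the optimal ratio between $1.7310$ and $\tfrac{26}{15}$. The bound $\sqrt3$ is due to Rudin~\cite{Rudin2001} and Rudin and Chandrasekaran~\cite{Rudin2003}, and its proof was simplified by Braun, Chung, and Graham~\cite{Braun2025}. These adversaries are \emph{linear}: they follow a fixed sequence and decide only when to stop. We take from this line of work the grouping of jobs into layers of four and the device of enlarging the last job of a layer.

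For large $m$, the best known upper bound is $1.9201$~\cite{Fleischer2000}. Xiao and Tan~\cite{Xiao2026} recently improved the lower bounds for $m \ge 5$, reaching $1.74916$ for five machines and $1.887111$ for large $m$. Their results do not cover $m = 4$.

The closest work is that of Janke~\cite{Janke2026}, and we follow its three-phase plan. A linear prefix makes one machine heavier than the rest. A first branching layer turns this state into one in which a single machine is lighter than the rest, and a second branching layer exploits the lighter machine. Our rule for the second branching layer, with its three subcases, is Janke's rule with different numbers.

\subsection{Our Contribution}

The following result implies the main theorem of~\cite{Janke2026}.

\begin{theorem}\label{thm:main}
Every deterministic online algorithm for makespan minimization on four identical machines has competitive ratio at least
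\[
  c \;=\; \frac{693}{400} \;=\; 1.7325 \;>\; \frac{14350}{8283}.
\]
\end{theorem}

The main new ingredient is that the first branching layer is played in \emph{pairs}. Suppose one machine is heavier than the other three by $6$. The adversary presents two equal jobs. If the heavy machine receives one of them, the next two jobs are larger by $6$; otherwise they are smaller by $6$. Either way, the layer consists of jobs $x, x, x+6, x+6$ and leaves the loads $(h,h,h,h-6)$, for some $x$ and $h$. The two outcomes differ only by a shift, and they replace the nine cases of this layer in~\cite{Janke2026}.

Two further simplifications result. All branches end with job sets of the same form, so each of the two critical offline schedules is written down only once. Moreover, having two smaller jobs in this layer helps the offline schedule enough that a prefix with one layer fewer and a single enlarged job suffices.

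The proof in~\cite{Janke2026} uses $29$ jobs and $25$ branches. Its verification tables have $140$ rows, including $50$ separate schedules for the last two steps. Ours uses $25$ jobs, six branches, and nine schedules, of which two concern the last two steps. It relies on no earlier result.

Sections~\ref{sec:defs} and~\ref{sec:layers} fix the terminology, and Section~\ref{sec:proof} contains the whole proof.

\subsection{Problem Definition}\label{sec:defs}

Jobs $J_1, J_2, \dots$ are positive numbers. In Step~$t$, the algorithm learns $J_t$ and assigns it permanently to one of four machines. The \emph{load} of a machine is the sum of its jobs, and the \emph{makespan} is the largest load. Let $\ALG_t$ be the algorithm's makespan after Step~$t$, and let $\OPT_t$ be the least makespan of any assignment of $J_1, \dots, J_t$. The \emph{competitive ratio} is the supremum of $\ALG_t/\OPT_t$ over all job sequences and all $t$.

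As the algorithm is deterministic, an adversary may choose each job after seeing the earlier assignments. It \emph{wins} if $\ALG_t \ge c \cdot \OPT_t$ for some $t$. Theorem~\ref{thm:main} follows once we give a strategy that always wins.

\subsection{Layers and Collisions}\label{sec:layers}

For $i = 0, \dots, 5$, \emph{layer~$i$} consists of $J_{4i+1}, \dots, J_{4i+4}$. A \emph{collision} occurs when the algorithm assigns a job to a machine that already holds a job of the same layer. We will show that a first collision always makes the adversary win. To do so, we compare a lower bound on the load it creates with an offline schedule of the jobs presented so far. We may then continue under the assumption that there has been no collision. Deleting or shrinking jobs does not increase the makespan of a schedule, so one schedule can cover several steps.

\section{Proof of the Bound (Theorem~\ref{thm:main})}\label{sec:proof}

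The adversary presents six layers and one final job. We describe an offline schedule by listing its machines, each as a sum of jobs; $k \times p$ stands for $k$ jobs of size $p$.

\paragraph{Phase 1: a linear prefix (Steps 1--16).}
Layers $0$--$3$ are
\[
  (1,1,1,1), \qquad (3,3,3,3), \qquad (25,25,25,25), \qquad (70,70,70,76).
\]
A collision in layer $0$, $1$, or $2$ creates load $2$, $7$, or $54$, respectively. Giving each machine one job per layer shows that the optimum is then at most $1$, $4$, or $29$. All three ratios are at least $\tfrac74 > c$. So we may assume that every machine has load $29$ after Step~12.

A collision in Step~14 or~15 creates load $29 + 140 = 169 > 95c$, and the schedule
\[
  70 + 25, \qquad 70 + 4 \times 3 + 4 \times 1, \qquad 70, \qquad 3 \times 25
\]
has makespan $95$. A collision in Step~16 creates load $29 + 70 + 76 = 175 > 174.9825 = 101c$, and the schedule
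\begin{equation}\label{eq:prefix}
  76 + 25, \qquad 70 + 25 + 2 \times 3, \qquad 70 + 25 + 2 \times 3, \qquad 70 + 25 + 4 \times 1
\end{equation}
has makespan $101$. Phase~1 therefore ends with the loads $(105, 99, 99, 99)$, whose sum is $402$. Call the machine of load $105$ \emph{heavy}.

\paragraph{Phase 2: a layer of two pairs (Steps 17--20).}
The adversary presents two jobs of size $380$ and then branches.
\begin{itemize}
  \item \emph{Case 1.} If one of them is on the heavy machine, two jobs of size $386$ follow.
  \item \emph{Case 2.} Otherwise, two jobs of size $374$ follow.
\end{itemize}
Adding at most one job of this layer to each machine of~\eqref{eq:prefix} bounds the optimum by $101 + 386 = 487$. A collision creates load at least $99 + 2 \cdot 374 = 847 > 843.7275 = 487c$, so we may assume there is none. The loads become
\begin{align*}
  (105 + 380,\; 99 + 386,\; 99 + 386,\; 99 + 380) &= (485, 485, 485, 479) &&\text{in Case 1,}\\
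  (105 + 374,\; 99 + 380,\; 99 + 380,\; 99 + 374) &= (479, 479, 479, 473) &&\text{in Case 2.}
\end{align*}
Put $x = 380$ in Case~1 and $x = 374$ in Case~2, and let $h = x + 105$. In both cases, layer~$4$ consists of the jobs $x, x, x+6, x+6$ in some order, and the loads are $(h, h, h, h-6)$. Call the machine of load $h - 6$ \emph{light}.

\paragraph{Phase 3: a branching endgame (Steps 21--25).}
Let $s = 1038$ in Case~1 and $s = 1025$ in Case~2. The adversary presents $J_{21} = s$ and chooses the next two jobs as follows.
\begin{itemize}
  \item[(i)] If $J_{21}$ is on the light machine, then $J_{22} = J_{23} = s - 6$.
  \item[(ii)] Otherwise $J_{22} = s + 3$. If $J_{22}$ is on the light machine, then $J_{23} = s - 3$.
  \item[(iii)] If neither $J_{21}$ nor $J_{22} = s + 3$ is on the light machine, then $J_{23} = s + 6$.
\end{itemize}
These three jobs have sizes between $1019$ and $1044$. Offline, we give them separate machines, add all of Phase~1 to the first, add one job of layer~$4$ to the second, and put the other three jobs of layer~$4$ on the fourth machine. The makespan is at most $1044 + 402 = 1446$. A collision in Step~22 or~23 creates load at least $473 + 2 \cdot 1019 = 2511 > 2505.195 = 1446c$, so again we may assume there is none.

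Let $a$ be the smallest of the three jobs, so that $a = s-6$, $s-3$, $s$ in (i), (ii), (iii). Let $\delta = 0$ in~(i) and $\delta = 1$ otherwise. In every subcase the three jobs are, in some order,
\[
  a, \qquad a + 3\delta, \qquad a + 6,
\]
and if the light machine has received one of them, it is the job $a + 6$. Hence the three machines holding these jobs all have load at least
\[
  E := h + a.
\]
The adversary finishes with the jobs $J_{24} = b$ and $J_{25} = f$ given in Table~\ref{tab:end}. Note that $b \le a + 140 + \delta$ in every row.

\begin{table}[tb]
\centering
\small
\setlength{\tabcolsep}{3.6pt}
\caption{The six branches. Here $E = a + x + 105$ and $K = a + x + 140 + \delta$. The products with $c = 1.7325$ are rounded up to two decimals. In every row, $E + b > cK$ and $E + f > cf$.}
\label{tab:end}
\medskip
\begin{tabular}{@{}lcccc cccc cccc@{}}
\toprule
 & & & & & \multicolumn{4}{c}{Step 24} & \multicolumn{4}{c}{Step 25}\\
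\cmidrule(lr){6-9}\cmidrule(l){10-13}
Case & $x$ & $a$ & $\delta$ & $E$ & $b$ & $K$ & $E+b$ & $cK$ & $f$ & loads in~\eqref{eq:last} & $E+f$ & $cf$\\
\midrule
1(i)   & 380 & 1032 & 0 & 1517 & 1172 & 1552 & 2689 & 2688.84 & 2070 & 2064, 2070, 2070 & 3587 & 3586.28\\
1(ii)  & 380 & 1035 & 1 & 1520 & 1176 & 1556 & 2696 & 2695.77 & 2075 & 2073, 2074, 2073 & 3595 & 3594.94\\
1(iii) & 380 & 1038 & 1 & 1523 & 1178 & 1559 & 2701 & 2700.97 & 2079 & 2079, 2076, 2076 & 3602 & 3601.87\\
\addlinespace
2(i)   & 374 & 1019 & 0 & 1498 & 1159 & 1533 & 2657 & 2655.93 & 2045 & 2038, 2045, 2045 & 3543 & 3542.97\\
2(ii)  & 374 & 1022 & 1 & 1501 & 1162 & 1537 & 2663 & 2662.86 & 2049 & 2047, 2048, 2048 & 3550 & 3549.90\\
2(iii) & 374 & 1025 & 1 & 1504 & 1165 & 1540 & 2669 & 2668.05 & 2053 & 2053, 2051, 2051 & 3557 & 3556.83\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\emph{Step 24.}
Let $K = a + x + 140 + \delta$. Set the four jobs of size $1$ aside and schedule the other twenty jobs as
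\begin{equation}\label{eq:penultimate}
\begin{aligned}
  b + x &\;\le\; K,\\
  a + x + 2 \times 70 &\;=\; K - \delta,\\
  (a + 3\delta) + (x + 6) + 76 + 2 \times 25 + 2 \times 3 &\;=\; K - (2 - 2\delta),\\
  (a + 6) + (x + 6) + 70 + 2 \times 25 + 2 \times 3 &\;=\; K - (2 + \delta).
\end{aligned}
\end{equation}
The gaps $\delta$, $2 - 2\delta$, and $2 + \delta$ are nonnegative integers with sum $4$. The four jobs of size $1$ fill them, so $\OPT_{24} \le K$. A collision in Step~24 creates load at least $E + b$, which exceeds $cK$ by Table~\ref{tab:end}. We may thus assume that $b$ goes to the remaining machine, whose load becomes at least $h - 6 + b > E$. Now all four loads are at least $E$.

\medskip\noindent\emph{Step 25.}
Wherever the algorithm puts $f$, we have $\ALG_{25} \ge E + f$. Offline, give $f$ its own machine, again set the four jobs of size $1$ aside, and load the other three machines with
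\begin{equation}\label{eq:last}
\begin{aligned}
  a + (a + 3\delta) &\;=\; 2a + 3\delta,\\
  b + 2 \times (x + 6) + 76 + 2 \times 25 &\;=\; b + 2x + 138,\\
  (a + 6) + 2 \times x + 3 \times 70 + 2 \times 25 + 4 \times 3 &\;=\; a + 2x + 278.
\end{aligned}
\end{equation}
Table~\ref{tab:end} lists these three loads. In every row they are integers not exceeding $f$, and their gaps to $f$ add up to at least $4$. The four jobs of size $1$ therefore fit, and $\OPT_{25} \le f$. By the last two columns of the table,
\[
  \ALG_{25} \;\ge\; E + f \;>\; cf \;\ge\; c \cdot \OPT_{25}.
\]
The adversary wins in every branch, which proves Theorem~\ref{thm:main}. \qed

\section{Conclusion}

The optimal deterministic competitive ratio on four identical machines lies between $1.7325$ and $\tfrac{26}{15}$, an interval of length $\tfrac{1}{1200}$. We chose the job sizes to keep the arithmetic small and do not claim that they are optimal for this strategy. The exact ratio remains open, as does the conjecture of~\cite{Janke2026} that linear adversaries cannot exceed $\sqrt3$. Branching rules whose outcomes agree up to a shift, like the one in Phase~2, may help keep deeper adversaries small enough to verify by hand.

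\begin{thebibliography}{9}

\bibitem{Braun2025}
O.~Braun, F.~Chung, and R.~Graham.
Lower bounds for online scheduling on four processors.
\emph{Journal of Scheduling}, 2025.

\bibitem{Chen1994}
B.~Chen, A.~van Vliet, and G.~J. Woeginger.
New lower and upper bounds for on-line scheduling.
\emph{Operations Research Letters}, 16:221--230, 1994.

\bibitem{Faigle1989}
U.~Faigle, W.~Kern, and G.~Tur\'an.
On the performance of on-line algorithms for partition problems.
\emph{Acta Cybernetica}, 9:107--119, 1989.

\bibitem{Fleischer2000}
R.~Fleischer and M.~Wahl.
On-line scheduling revisited.
\emph{Journal of Scheduling}, 3:343--353, 2000.

\bibitem{Graham1966}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45:1563--1581, 1966.

\bibitem{Janke2026}
M.~Janke.
Lower bounds above $\sqrt3$ for online makespan minimization on four identical machines.
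arXiv:2611.10440, 2026.

\bibitem{Rudin2001}
J.~F. Rudin~III.
\emph{Improved Bounds for the On-line Scheduling Problem}.
PhD thesis, The University of Texas at Dallas, 2001.

\bibitem{Rudin2003}
J.~F. Rudin~III and R.~Chandrasekaran.
Improved bounds for the online scheduling problem.
\emph{SIAM Journal on Computing}, 32:717--735, 2003.

\bibitem{Xiao2026}
J.~Xiao and Z.~Tan.
Improved lower bounds for online parallel machine scheduling.
arXiv:2611.32565, 2026.

\end{thebibliography}

\end{document}
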